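# Assouad–Nagata dimension of solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the asymptotic Assouad–Nagata dimension of a finitely generated virtually solvable group is either its Hirsch length or infinite. It is finite exactly when the Hirsch length is finite and the largest normal torsion subgroup has dimension zero in the restricted word metric. Finiteness passes to quotients. The dimension equals the Hirsch length for every finitely generated solvable group that is torsion-free or has finite Prüfer rank.

## 1. Introduction

The asymptotic Assouad–Nagata dimension $\operatorname{asdim}_{AN}$ is obtained from Gromov's asymptotic dimension by requiring the diameters of the covering sets to be linear in their separation. For amenable groups its finiteness is a strong condition. Erschler and Mitrofanov [EM] showed that it forces a diffusive random walk, a large return probability and Shalom's property $H_{FD}$.

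For a solvable group $G$, the asymptotic dimension is at most the Hirsch length $h(G)$ [DS]. Higes and Peng [HP] computed $\operatorname{asdim}_{AN}$ for connected Lie groups and deduced that it equals $h(G)$ when $G$ is polycyclic. It is also finite for solvable Baumslag–Solitar groups and for $\mathbb Z_2\wr\mathbb Z$. On the other hand $\mathbb Z_2\wr\mathbb Z^2$ has Hirsch length two and infinite dimension ([BDL], following [No]).

The gap between the two dimensions can also be finite and nonzero. Higes [Hi] obtained every gap with abelian groups carrying suitable proper metrics, and Sledd [Sl] obtained finite gaps for finitely generated groups by small cancellation. The obstacle to a general result on solvable groups is therefore distortion. An abelian section with its induced metric could a priori look like one of Higes' examples. In [HP] distortion is controlled by Lie theory, which does not apply to a general solvable group.

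In this paper we prove that, for every finitely generated virtually solvable group,
$$\operatorname{asdim}_{AN}G\in\{h(G),\infty\}.$$
Let $T$ be the largest normal torsion subgroup of $G$. We show that the dimension is finite if and only if $h(G)<\infty$ and there is a constant $C$ with
$$\langle T\cap B(r)\rangle\subset B(Cr)\qquad\text{for all } r\ge 1 .$$
When this holds, every quotient of $G$, and every normal subgroup with the restricted metric, has dimension equal to its Hirsch length (Theorem 8.1). We do not settle the question in [EM] of whether all finitely generated amenable groups of finite dimension are elementary amenable.

The proof makes two passes through a normal series with abelian factors. Going up the series, we show that at each large scale every factor has finitely many "real directions", and that whatever is not seen by these directions has linear diameter. Going down, we use finite generation to show that all these directions come from the rational rank.

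Section 2 contains the consequences of amenability that we need, including a lemma on sums of small subgroups. Section 3 defines homology at a given scale, using ultraproducts in the manner of [BGT]. Section 4 treats abelian groups. Sections 5 and 6 carry out the two passes. Section 7 deals with linear groups over $\mathbb Q$, using the theorem of Higes and Peng. The main theorem and its consequences are in Section 8.

## 2. Assouad–Nagata dimension and amenability

A *normed group* is a group with a left-invariant metric whose closed balls $B(r)$ about the identity are finite. We write $|g|=d(1,g)$. Subgroups carry the restricted norm. Quotients carry the norm given by the shortest element of a coset. Ambient finitely generated groups carry word norms.

**Definition 2.1.** The *$r$-components* of a subset of a metric space are the classes of points joined inside it by chains with steps of length at most $r$. An *$(n,r,D)$-colouring* is a partition into $n+1$ sets whose $r$-components have diameter at most $D$. We have $\operatorname{asdim}_{AN}X\le n$ if, for some $C$, there are $(n,r,Cr)$-colourings for all large $r$.

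In particular a normed group has dimension zero if and only if $\langle B(r)\rangle\subset B(Cr)$ for some $C$ and all $r\geq 1$.

**Proposition 2.2** ([HP, Proposition 3.5], after [BDLM]). *For a group $\Gamma$ with any left-invariant metric and a normal subgroup $N$, with the induced metrics,*
$$\operatorname{asdim}_{AN}\Gamma\le \operatorname{asdim}_{AN}N+\operatorname{asdim}_{AN}\Gamma/N .$$

We compute group homology with the homogeneous resolution, whose $q$-simplices are the tuples $(g_0,\dots,g_q)$. The next lemma is an averaging argument of the kind used in [Sh] and [Sa].

**Lemma 2.3.** *Let $\Gamma$ be an amenable normed group with an $(n,r,D)$-colouring, and let $m>n$. Every $m$-cycle with coefficients in an $\mathbb R\Gamma$-module, supported on simplices of diameter at most $r$, is a boundary.*

*Proof.* Consider the maps $p:\Gamma\to\Gamma$ that move points by at most $D$ and take at most $n+1$ values on each set of diameter at most $r$. Collapsing each $r$-component of each colour to one of its points gives such a map. These maps form a compact space on which $\Gamma$ acts by $(gp)(x)=gp(g^{-1}x)$. Let $\nu$ be an invariant probability measure, and let $\mathrm{Alt}$ denote antisymmetrization. Then
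$$(g_0,\dots,g_q)\mapsto\int \mathrm{Alt}\,(p(g_0),\dots,p(g_q))\,d\nu(p)$$
is an equivariant chain map preserving the augmentation, so it induces the identity on homology. It kills every $m$-simplex of diameter at most $r$. ∎

For an elementary amenable group, the homological dimension over $\mathbb R$ equals the Hirsch length whenever the former is finite ([St] for solvable groups, [KM] in general). This gives the expected lower bound.

**Corollary 2.4.** *Every elementary amenable normed group satisfies $h(\Gamma)\le\operatorname{asdim}_{AN}\Gamma$.*

Part (1) of the next lemma is essentially [EM, Theorem 3.1].

**Lemma 2.5.** *Let $\Gamma$ be a normed group.*

1. *If $\Gamma$ is amenable and has an $(n,2r,D)$-colouring, there is a nonempty $F\subset B(D)$ with $\#(FB(r))\le 2(n+1)\#F$.*
2. *If there is a nonempty $F\subset B(D)$ with $\#(FB(r))\le\kappa\#F$, then every quotient of $\Gamma$ contains such a set.*

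*Proof.* (1) Take a finite nonempty $\Phi$ with $\#(\Phi B(r))\le2\#\Phi$. Some colour contains at least $\#\Phi/(n+1)$ of its points. The $2r$-components of this set of points have disjoint $r$-neighbourhoods, all inside $\Phi B(r)$. So one component satisfies the inequality. Translate it to contain the identity.

(2) For $y$ in the quotient, let $u(y)$ and $u'(y)$ count the points of $F$ and $FB(r)$ above $y$. Put $F_s=\{u\ge s\}$ for integers $s\geq 1$. Then $F_sB(r)\subset\{u'\ge s\}$, so $\sum_s\#(F_sB(r))\le\kappa\sum_s\#F_s$. Some nonempty $F_s$ is as required. ∎

The following lemma is our source of linear control. Its point is that the bound does not depend on the number of subgroups involved.

**Lemma 2.6.** *For every $\kappa\geq 1$ there is an integer $m$ with the following property. Let $V$ be an abelian normed group containing a nonempty $F\subset B(D)$ with $\#(F+B(mr))\le\kappa\#F$. Then the sum of all subgroups contained in $B(r)$ lies in $B(6D+3mr)$.*

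*Proof.* Choose $m$ with $\sum_{j\ge1}\kappa^{j+1}(2/3)^{jm}<1/2$. Let $W_1,\dots,W_s$ be the subgroups in question, $A$ their union and $W$ their sum. We write $jA$ for the $j$-fold sumset.

Replacing $F$ by a translate of its intersection with a suitable coset of $W$, we may assume that $F\subset W\cap B(2D)$ and $\#(F+mA)\le\kappa\#F$. By Petridis' form of Plünnecke's inequality [Pe], there is a nonempty $X\subset F$ with
$$\#(X+jmA)\le\kappa^j\#X\qquad\text{for all }j\geq 1 .$$
Put $\delta(x)=\min\{i:x\in X+iA\}$, and let $\mu$ be the probability measure on $W$ proportional to $(2/3)^{\delta}$. By the choice of $m$,
$$\mu(X+mA)>\tfrac23,\qquad\text{and}\qquad \mu(x+a)\le\tfrac32\mu(x)\quad(a\in A).$$

Fix $w\in W$. We construct random elements $x_1,x_2,x_3$, each with law $\mu$, such that $x_1+x_2+x_3=w$. With positive probability all three lie in $X+mA$, and the lemma follows.

First let $Z$ be a finite abelian group and $z\in Z$. Let $f_1,f_2,f_3\ge2/3$ be probability densities with respect to the uniform measure. The weights
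$$\frac{f_1(z_1)+f_2(z_2)+f_3(z_3)-2}{(\#Z)^2},\qquad z_1+z_2+z_3=z,\tag{1}$$
are nonnegative and define a coupling with these three marginals.

Now put $U_i=W_1+\dots+W_i$. By descending induction on $i$ we construct random cosets $C_1,C_2,C_3$ of $U_i$, each distributed according to $\mu$, with $w\in C_1+C_2+C_3$. For $i=s$ there is nothing to choose. Given $C_l$, the cosets of $U_{i-1}$ inside it are permuted transitively by $W_i$, so their masses differ by a factor of at most $3/2$. Their conditional densities are therefore at least $2/3$, and (1) with $Z=U_i/U_{i-1}$ gives the next step. At $i=0$ we obtain $x_1,x_2,x_3$. ∎

## 3. Homology of exact sequences

Fix a nonprincipal ultrafilter on $\mathbb N$. A set, map or group is *internal* if it is an ultraproduct of a sequence of such objects. Statements about the terms transfer to the ultraproduct by Łoś's theorem. Let ${}^*\mathbb Z$ and $\mathbb K={}^*\mathbb Q$ be the ultrapowers of $\mathbb Z$ and $\mathbb Q$. We use countable saturation in this form:

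**(U)** *If an internal set is the union of an increasing sequence of internal subsets, it equals one of them.*

An *internal normed group* $\Gamma$ is an ultraproduct of normed groups $\Gamma_j$. Its balls are ultraproducts of finite sets, so internal sums over them make sense. A subset is *bounded* if it lies in $B(r)$ for some $r\in\mathbb N$. The bounded elements form a subgroup $\Gamma^b$.

A *scale* is a sequence $R=(R_j)$ of positive reals tending to infinity along the ultrafilter. If $\Gamma$ is an ordinary normed group, $\Gamma_R$ denotes the ultraproduct of the groups $(\Gamma,|\cdot|/R_j)$. Note that $\Gamma\subset\Gamma_R^b$.

**Definition 3.1.** A *module* over an internal normed group $\Gamma$ is a finite-dimensional $\mathbb K$-vector space $M$ with a linear action of $\Gamma^b$ that is internal on each $B(r)$, $r\in\mathbb N$.

For an internal subgroup $N$, let $C_q(\Gamma,N;M)$ be the space of internal sums $\sum\sigma\otimes m_\sigma$ over $q$-simplices with vertices in some bounded set. We take these modulo internal sums of terms $g\sigma\otimes gm-\sigma\otimes m$, where $g\in N$ and the vertices of $\sigma$ range over a bounded set. The boundary is the usual one. Put $C_*(\Gamma;M)=C_*(\Gamma,\Gamma;M)$, and denote its homology by $\mathcal H_*(\Gamma;M)$.

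Choose internally a shortest representative in each coset $Ng$. Every chain has a unique normal form in which all first vertices are among these representatives. Hence equality of chains and the boundary operator are internal on each ball.

**Lemma 3.2.** *The complex $C_*(\Gamma,N;M)$ has homology $\mathcal H_*(N;M)$.*

*Proof.* For $g\in N$ and a chosen representative $s$, put $p(gs)=g$. This is an $N$-equivariant retraction $\Gamma\to N$ with $|p(x)|\le2|x|$. The prism homotopy between $p$ and the identity is $N$-equivariant and preserves boundedness. ∎

If the bounded subsets of $\Gamma$ are finite, then $\mathcal H_*(\Gamma;M)$ is the ordinary homology of $\Gamma^b$. For an ordinary normed group $\Gamma$ and a $\Gamma_R$-module $M$, inclusion of chains gives a *comparison map*
$$H_*(\Gamma;M)\to\mathcal H_*(\Gamma_R;M).$$
For the trivial module $\mathbb K$ this map is injective. Indeed, rational cocycles of $\Gamma$ separate the points of the left side, and their ultrapowers can be evaluated on the right side.

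**Proposition 3.3.** *Let $1\to N\to\Gamma\to Q\to1$ be an internal exact sequence, with the induced norms. Let $M$ be a $\Gamma$-module such that every $\mathcal H_q(N;M)$ is finite-dimensional. Then these spaces are $Q$-modules, and there is a first quadrant spectral sequence*
$$E^2_{pq}=\mathcal H_p(Q;\mathcal H_q(N;M))\Longrightarrow\mathcal H_{p+q}(\Gamma;M).$$
*For an extension of ordinary normed groups taken at a scale $R$, the comparison maps give a morphism to it from the Lyndon–Hochschild–Serre spectral sequence.*

*Proof.* Fix cycles $z_1,\dots,z_b$ of $C_q(\Gamma,N;M)$ representing a basis of its homology. By (U), for each $r\in\mathbb N$ there is $r'\in\mathbb N$ such that every cycle supported in $B(r)$ has the form $\sum c_iz_i+\partial w$, with $w$ supported in $B(r')$. The $c_i$ are unique, so they depend internally on the cycle. In particular the diagonal action of $\Gamma^b/N^b=Q^b$ makes $\mathcal H_q(N;M)$ a $Q$-module.

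Let $D_{pq}$ consist of the bounded internal sums of terms $\tau\otimes\sigma\otimes m$, where $\tau$ is a $p$-simplex of $Q$ and $\sigma$ is a $q$-simplex of $\Gamma$. We take these modulo the diagonal action, as in Definition 3.1. Coning $\tau$ to the image of the first vertex of $\sigma$ contracts the augmented row $D_{*q}\to C_q(\Gamma;M)$. So the total complex has homology $\mathcal H_*(\Gamma;M)$.

In the other direction, move the first vertex of $\tau$ to $1$. An element of $D_{pq}$ becomes an internal, uniformly bounded family of chains in $C_q(\Gamma,N;M)$, indexed by a bounded set of simplices $(1,y_1,\dots,y_p)$. By the first paragraph, the homology in the $q$ direction is $C_p(Q;\mathcal H_q(N;M))$. This gives the spectral sequence. The same double complex with ordinary chains gives the Lyndon–Hochschild–Serre sequence. ∎

Call $\Gamma$ *homologically finite* if $\mathcal H_q(\Gamma;M)$ is finite-dimensional for all $q$ and all modules $M$. By Proposition 3.3 this property is closed under extensions.

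## 4. Assouad–Nagata dimension of abelian groups

In this section $V$ is an internal abelian normed group.

**Definition 4.1.** A finite formal combination $\sum x_i[a_i]$, with $x_i\in\mathbb K$ and $a_i\in V^b$, is *null* if $\sum\lfloor tx_i\rfloor a_i$ is bounded for every $t\in\mathbb K$. The null combinations form a subspace of the space of all finite formal combinations. Let $E(V)$ be the quotient, and define $\lambda:V^b\to E(V)$ by $\lambda(a)=[a]$.

We call $V$ *regular* if $E(V)$ is finite-dimensional and the following holds:

**(F)** *There is a real $\kappa$ such that for each $r\in\mathbb N$ some nonempty bounded internal set $F$ satisfies $\#(F+B(r))\le\kappa\#F$.*

The map $\lambda$ is a homomorphism, because $[a]+[b]-[a+b]$ is null.

Suppose that $V$ is regular, and put $e=\dim E(V)$. Relative to a basis $\lambda(b_1),\dots,\lambda(b_e)$, the coordinates $x_i$ of $\lambda(a)$ are characterized by the boundedness of $\lfloor t\rfloor a-\sum\lfloor tx_i\rfloor b_i$ for all $t$. By (U) the bound is uniform in $t$, and then in $a\in B(r)$. Thus $\lambda$ is internal on each ball.

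Let $r\ge1$ be an integer large enough that $\lambda(B(r))$ spans $E(V)$. Choose $a_1,\dots,a_e\in B(r)$ maximizing $|\det(\lambda(a_1),\dots,\lambda(a_e))|$, and use the basis $\lambda(a_i)$ to identify $E(V)$ with $\mathbb K^e$. By Cramer's rule,
$$\lambda(B(r))\subset[-1,1]^e.\tag{2}$$
Give $V\times\mathbb K^e$ the norm $\max(|v|,\|x\|_\infty)$. Let $P$ be the subgroup generated internally by the elements $\hat a=(a,\lambda(a))$, $a\in B(r)$. Let $\Lambda\cong{}^*\mathbb Z^e$ be the subgroup generated internally by $\hat a_1,\dots,\hat a_e$.

**Lemma 4.2.** *There is a bounded internal set of coset representatives for $\Lambda$ in $P$.*

*Proof.* Let $q\in{}^*\mathbb Z$ be a common denominator for $\lambda(B(r))$, and put $Y=(q^{-1}\,{}^*\mathbb Z)^e$. Then $V\times Y$ is an internal normed group containing $P$. Products of the sets $F$ with cubes show that it satisfies (F) with constant $2^e\kappa$. By Lemma 2.5(2), so does $(V\times Y)/\Lambda$.

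For $a\in B(r)$ and $t\in{}^*\mathbb Z$, the element $t\hat a-\sum\lfloor t\lambda_i(a)\rfloor\hat a_i$ is bounded, uniformly in $a$ and $t$. So the images of the elements $\hat a$ in $(V\times Y)/\Lambda$ generate internal cyclic subgroups that all lie in one ball of finite radius. By Lemma 2.6 their internal sum $P/\Lambda$ is bounded. ∎

**Proposition 4.3.** *If $V$ is regular, then $\dim\mathcal H_q(V;M)\le\binom eq\dim M$ for every module $M$. In particular $V$ is homologically finite.*

*Proof.* Represent finitely many given classes by cycles in normal form. Take $r$ as above, larger than the diameters of all their simplices. Since $\lambda$ is additive, $a\mapsto\hat a$ lifts these to cycles of $C_*(P;M)$, where $P^b$ acts through $V^b$.

Let $\Sigma$ be the set of representatives from Lemma 4.2. The transfer
$$\sigma\otimes m\mapsto\frac1{\#\Sigma}\sum_{s\in\Sigma}s\sigma\otimes sm$$
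is a chain map splitting the projection $C_*(P,\Lambda;M)\to C_*(P;M)$. By Lemma 3.2, the given classes lie in the image of $\mathcal H_q(\Lambda;M)$. The bounded subsets of $\Lambda$ are the finite subsets of $\mathbb Z^e$. So this space is $H_q(\mathbb Z^e;M)$, of dimension at most $\binom eq\dim M$. ∎

**Proposition 4.4.** *If $V$ is regular and $\lambda$ extends to an internal homomorphism on all of $V$, then $V$ has an internal $(e,1,D)$-colouring with $D\in\mathbb N$.*

*Proof.* In this case $P$ is the graph of $\lambda$ over the internal subgroup $\langle B(r)\rangle$. Let $K$ bound the representatives in Lemma 4.2. If $v\in\langle B(r)\rangle$ and $\|\lambda(v)\|_\infty\le s$, then $v=v'+\sum x_ia_i$ with $|v'|\le K$ and $|x_i|\le s+K$. Hence $|v|\le K+er(s+K)$.

Pull back by $\lambda$ an $(e,1,s)$-colouring of $(\mathbb R^e,\|\cdot\|_\infty)$. A $1$-component of a colour lies in a coset of $\langle B(r)\rangle$, and by (2) its image has diameter at most $s$. The preceding estimate bounds its diameter. ∎

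## 5. Abelian sections of solvable groups

We do not yet know that quotients inherit finite dimension. So we study an abelian section by lifting cycles to the group itself, where colourings are available. We need the following theorem of Stromquist and Woodall.

**Theorem 5.1** ([SW]). *Given $k$ nonatomic probability measures on an interval and $t\in[0,1]$, there is a union of at most $k$ intervals that has measure $t$ for each of them.*

**Proposition 5.2.** *Let $N$ be a normed group with $\operatorname{asdim}_{AN}N\le n$, and let $1=N_0\subset\dots\subset N_\ell=N$ be a normal series with abelian factors $V_i=N_i/N_{i-1}$. Then $(V_i)_R$ is regular for every $i$ and every scale $R$.*

*Proof.* Lemma 2.5, applied to $N_i$, gives (F). We argue by induction on $i$. By Propositions 4.3 and 3.3 we may assume that $(N_{i-1})_R$ is homologically finite. Put $b_q=\dim\mathcal H_q((N_{i-1})_R;\mathbb K)$ and $m=n+1$. Choose $k$ so large that
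$$\binom km>\sum_{q=1}^{m-1}\binom k{m-q-1}b_q.\tag{3}$$
We show that any $k$ bounded elements $a_1,\dots,a_k$ of $(V_i)_R$ admit a null combination whose coefficients are not all zero. This gives $\dim E((V_i)_R)<k$. Write $x\cdot a=\sum x_la_l$.

*Step 1: a nonzero cycle.* Consider the internal group
$$\Delta=\{(g,x)\in(N_i)_R\times{}^*\mathbb Z^k:\ g\text{ maps to }x\cdot a\},$$
with norm $|g|+\|x\|_1$. It is an extension of ${}^*\mathbb Z^k$ by $(N_{i-1})_R$. The bounded subsets of the quotient are the finite subsets of $\mathbb Z^k$. In the spectral sequence with coefficients $\mathbb K$ we therefore have
$$\dim E^2_{m0}=\binom km,\qquad \dim E^2_{pq}\le\binom kpb_q .$$
By (3), $E^\infty_{m0}\ne0$. Hence some bounded $m$-cycle $z$ of $\Delta$ has nonzero image in $H_m(\mathbb Z^k;\mathbb K)$. Equivalently, some $m\times m$ minor of the matrix $(x_1-x_0,\dots,x_m-x_0)$ defines a cocycle $\omega$ on $\Delta$ with $\omega(z)\neq0$.

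*Step 2: a loop of bounded diameter.* Let $r\in\mathbb N$ bound the diameters of the simplices of $z$. Write $\Delta$ and $z$ as ultraproducts of $\Delta_j$ and $z_j$. The cocycle $\omega$ is defined on the whole of each $\Delta_j$. So for almost all $j$, the cycle $z_j$ is nonzero in $H_m(\Delta_j;\mathbb R)$. Fix such a $j$, and write $a$ also for the $j$-th term of the given tuple.

The group $(N_i,|\cdot|/R_j)$ has an $(n,r,D)$-colouring, with $D$ independent of $j$. Pull it back to the solvable group $\Delta_j$. By Lemma 2.3 the $r$-components have unbounded diameter, and hence unbounded cardinality. The projection of each component to $N_i$ has at most $\#B(D)$ points. So two distinct points of one component have the same projection.

Joining them inside the component gives $x_0,\dots,x_L\in\mathbb Z^k$ such that
$$\|x_{u+1}-x_u\|_1\le r,\qquad|(x_u-x_{u'})\cdot a|\le D,\qquad y:=x_L-x_0\ne0,\qquad y\cdot a=0 .$$

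*Step 3: straightening the loop.* Let $\gamma$ be the polygonal path through the $x_u$. Apply Theorem 5.1 to the positive and negative variations of its coordinates, discarding those that vanish and normalizing the others. For $t\in[0,1]$ this writes $ty$ as a sum of at most $2k$ differences $\gamma(\beta)-\gamma(\alpha)$.

Thus $\lfloor ty\rfloor$, taken coordinatewise, is within $\ell^1$-distance $4kr+k$ of a sum of at most $2k$ differences $x_u-x_{u'}$. It follows that
$$|\lfloor ty\rfloor\cdot a|\le2kD+(4kr+k)\max_l|a_l| .$$
Since $y\cdot a=0$, this holds for all real $t$. The right side is bounded independently of $j$, for almost all $j$. So the ultraproduct of the vectors $y$ gives the required null combination. ∎

## 6. Assouad–Nagata dimension of solvable normal subgroups

So far the norms have been arbitrary. We now use finite generation.

**Definition 6.1.** A finitely generated group $Q$, with a word norm, is *tame* if the comparison map $H_*(Q;M)\to\mathcal H_*(Q_R;M)$ is an isomorphism for every scale $R$ and every $Q_R$-module $M$.

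The trivial group is tame.

Let $G$ be finitely generated. A bounded element of $G_R$ is an internal product of generators whose partial products are uniformly bounded. By internal induction, the action on a $G_R$-module is determined by the generators, and every $G$-invariant subspace is a submodule.

**Proposition 6.2.** *Let $V$ be an abelian normal subgroup of a finitely generated group $G$. Suppose that $Q=G/V$ is tame and that $V_R$ is regular for every scale $R$. Then $\operatorname{asdim}_{AN}V\le h(V)<\infty$, and $G$ is tame.*

*Proof.* Fix $R$. By Proposition 4.3, the spectral sequence of Proposition 3.3 exists for every $G_R$-module.

*Step 1: the first homology of $V$.* Put $\mathcal H=\mathcal H_1(V_R;\mathbb K)$. The comparison map $\iota:V\otimes\mathbb K\to\mathcal H$ is injective, so $h(V)<\infty$. We claim that $\iota$ is onto.

Let $M$ be the dual of its cokernel. This is a $Q_R$-module, and hence a $G_R$-module. The exact sequences of low degree terms give a commutative diagram
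$$\begin{array}{ccccccc}
H_2(Q;M)&\to&H_0(Q;V\otimes M)&\to&H_1(G;M)&\to&H_1(Q;M)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\mathcal H_2(Q_R;M)&\to&\mathcal H_0(Q_R;\mathcal H\otimes M)&\to&\mathcal H_1(G_R;M)&\to&\mathcal H_1(Q_R;M).
\end{array}$$
The outer vertical maps are isomorphisms, since $Q$ is tame.

The third vertical map is onto. Indeed, if $1=g_0,g_1,\dots,g_L=g$ is a geodesic, the triangles $(1,g_{u-1},g_u)$ replace the edge $(1,g)$ by a sum of edges of the Cayley graph. Doing this internally turns a bounded $1$-cycle into one whose normal form involves only the edges $(1,s)$, with $s$ a generator. That is an ordinary cycle.

By the four lemma, the second vertical map is onto. The evaluation pairing $\mathcal H\otimes M\to\mathbb K$ is invariant and vanishes on the image of $V\otimes M$. It therefore vanishes identically, so $M=0$. This proves the claim.

*Step 2: the dimension of $V$.* Let $\pi:V_R\to V\otimes\mathbb K$ be the ultrapower of $V\to V\otimes\mathbb Q$. It induces a left inverse of $\iota$, and hence an isomorphism $\mathcal H\to V\otimes\mathbb K$.

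The homomorphism $\lambda$ is internal on balls, so it induces a linear surjection $\mathcal H\to E(V_R)$. Evaluating on the cycles $(0,a)$, we find that on $V_R^b$ the map $\lambda$ is $\pi$ followed by a linear map. Therefore
$$\dim E(V_R)\le h(V),\tag{4}$$
and $\lambda$ extends to an internal homomorphism on $V_R$. By Proposition 4.4 there is $D\in\mathbb N$ such that $V$ has an $(h(V),R_j,DR_j)$-colouring for almost all $j$.

If $\operatorname{asdim}_{AN}V>h(V)$, we could choose $R_j\ge j$ for which there is no $(h(V),R_j,jR_j)$-colouring. This contradicts what we have just proved.

*Step 3: tameness of $G$.* By comparison of spectral sequences and tameness of $Q$, it suffices to show that
$$H_*(V;M)\to\mathcal H_*(V_R;M)\tag{5}$$
is an isomorphism for every $G_R$-module $M$. Both sides have long exact sequences in $M$, so we may assume that $M$ is simple. Then $M^V$ is either $0$ or $M$.

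Suppose that $M^V=0$. The image $\mathcal A$ of $\mathbb K[V]$ in $\operatorname{End}M$ is a commutative Artinian ring, so each of its proper ideals kills a nonzero vector of $M$. Hence the augmentation ideal maps onto $\mathcal A$, and one of its elements acts as the identity on $M$. But the action of each $v\in V$ on the coefficients induces the identity on both sides of (5), by the prism homotopy for translation by $v$. So the augmentation ideal acts as zero there, and both sides vanish.

Suppose that $M^V=M$, and put $d=\dim M$. The matrices of the generators satisfy all relations of $Q$. By Hilbert's basis theorem, finitely many of these relations imply all the others for tuples in $\mathrm{GL}_d(\mathbb Q)$. So the matrices are an ultraproduct of representations of $Q$, and all of $V_R^b$ acts trivially.

We are thus reduced to coefficients $\mathbb K$, for which (5) is injective. In degree $q$ its source has dimension $\binom{h(V)}q$. Its target has at most this dimension, by (4) and Proposition 4.3. ∎

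**Theorem 6.3.** *Let $N$ be a solvable normal subgroup of a finitely generated group $G$, with $G/N$ tame. Suppose that $\operatorname{asdim}_{AN}N<\infty$ in the restricted word metric. Then $h(N)<\infty$, and for all normal subgroups $K\subset K'\subset N$ of $G$,*
$$\operatorname{asdim}_{AN}K'/K=h(K'/K).$$

*Proof.* Choose a series $1=N_0\subset\dots\subset N_\ell=N$ of normal subgroups of $G$ that passes through $K$ and $K'$ and has abelian factors $V_i$. By Proposition 5.2, every $(V_i)_R$ is regular.

Apply Proposition 6.2 to $V_i\subset G/N_{i-1}$, for $i=\ell,\dots,1$ in turn. Each application supplies the tameness needed for the next. We obtain $\operatorname{asdim}_{AN}V_i\le h(V_i)<\infty$ for all $i$. Proposition 2.2 gives the upper bound for $K'/K$, and Corollary 2.4 gives the lower bound. ∎

## 7. Assouad–Nagata dimension of solvable linear groups over $\mathbb Q$

The next proof uses a locally compact envelope of the kind found in [Sh] and [CT], together with a standard length estimate for contracted subgroups.

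**Proposition 7.1.** *A finitely generated solvable subgroup $G$ of $\mathrm{GL}_d(\mathbb Q)$ has finite asymptotic Assouad–Nagata dimension.*

*Proof.* Passing to finite index, we may assume that the Zariski closure $\mathbf G$ is connected, that $G\subset\mathbf G(\mathbb R)^0$, and that $G/U\cong\mathbb Z^k$, where $U$ is the subgroup of unipotent elements. After conjugation, $U$ is upper unitriangular and $G\subset\mathrm{GL}_d(\mathbb Z[1/m])$ for some $m\ge 2$.

Let $\mathbf U$ be the Zariski closure of $U$, and let $J$ be the closure of $U$ in $\prod_{p\mid m}\mathbf U(\mathbb Q_p)$. Every element of $U$ has an integral power, so $U\cap\mathrm{GL}_d(\mathbb Z)$ is Zariski dense in $\mathbf U$. It is therefore cocompact in $\mathbf U(\mathbb R)$, and $J$ is open.

Embed $G$ diagonally in $\mathbb Z^k\times\mathrm{GL}_d(\mathbb R)\times\prod_{p\mid m}\mathrm{GL}_d(\mathbb Q_p)$. Then $G$ is a cocompact lattice in
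$$\hat G=(\mathbf U(\mathbb R)\times J)\,G .$$
So it is quasi-isometric to $\hat G$ with the word metric of a compact generating set.

The natural homomorphism $f$ from $\mathbb Z^k$ to the connected abelian Lie group $\mathbf G(\mathbb R)^0/\mathbf U(\mathbb R)$ extends to $\mathbb R^k$. Hence $\hat G/J$ is closed and cocompact in the connected solvable Lie group
$$\{(x,g)\in\mathbb R^k\times\mathbf G(\mathbb R)^0:\ g\mathbf U(\mathbb R)=f(x)\}.$$
Such a Lie group has finite dimension by [HP, Theorem 5.3]. By Proposition 2.2, it remains to show that $J$ has dimension zero.

For $u\in J$, let $\|u\|\ge1$ be the largest $p$-adic absolute value of an entry, over all $p\mid m$. Clearly $\log\|u\|=O(|u|)$. Unitriangular matrices with $\|u\|\le s$ generate a group on which $\|\cdot\|\le s^d$. So it suffices to prove that
$$|u|=O(1+\log\|u\|).\tag{6}$$

Fix $p\mid m$, and let $\mathfrak u$ be the Lie algebra of $\mathbf U(\mathbb Q_p)$. Let $\mathfrak c_p\subset\mathfrak u$ be the subalgebra generated by the vectors $X$ such that $\mathrm{Ad}(t)^iX\to0$ for some $t\in G$. This convergence is exponential. So conjugation by $t^i$, with $i=O(1+\log^+|s|_p)$, brings $\exp(sX)$ into a fixed compact open subgroup of $J$. Thus $\exp(sX)$ lies in $J$ and has length $O(1+\log^+|s|_p)$.

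Choose a basis $Y_1,\dots,Y_e$ of $\mathfrak c_p$ that is adapted to its lower central series and consists of iterated brackets of such vectors. If $Y_l$ is a bracket of $X_1,X_2,\dots$, let $c_l(s)$ be the corresponding group commutator of $\exp(sX_1),\exp X_2,\dots$. It agrees with $\exp(sY_l)$ modulo the next term of the series. Hence
$$(s_1,\dots,s_e)\mapsto c_1(s_1)\cdots c_e(s_e)$$
is a polynomial bijection onto $\exp\mathfrak c_p$ with polynomial inverse. This proves (6) on $\exp\mathfrak c_p$.

The subalgebra $\mathfrak c_p$ is $G$-invariant, so it is an ideal. On $\mathfrak u/\mathfrak c_p$, all eigenvalues of elements of $G$ have absolute value $1$. Since $G$ is finitely generated and triangularizable over a finite extension of $\mathbb Q_p$, it acts there with bounded image.

Now $U$ is normally generated in $G$ by finitely many elements. Its image in $\mathbf U(\mathbb Q_p)/\exp\mathfrak c_p$ is therefore generated by a bounded set. In a $p$-adic unipotent group such a subgroup is bounded. So $\prod_p\exp\mathfrak c_p$ is cocompact in $J$, and (6) follows. ∎

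## 8. Assouad–Nagata dimension of finitely generated solvable groups

We can now prove the main theorem.

**Theorem 8.1.** *Let $G$ be a finitely generated virtually solvable group with a word metric, and let $T$ be its largest normal torsion subgroup. The following are equivalent.*

1. $\operatorname{asdim}_{AN}G<\infty$.
2. $\operatorname{asdim}_{AN}G=h(G)<\infty$.
3. *$h(G)<\infty$, and there is $C$ such that $\langle T\cap B(r)\rangle\subset B(Cr)$ for all $r\ge1$.*

*If they hold, then every normal subgroup $K$, with the restricted metric, satisfies*
$$\operatorname{asdim}_{AN}K=h(K),\qquad\operatorname{asdim}_{AN}G/K=h(G/K).$$

*Proof.* The second condition in (3) says that $\operatorname{asdim}_{AN}T=0$. Dimensions and Hirsch lengths are unchanged on passing to finite index, so we may assume that $G$ is solvable.

Assume (1). Theorem 6.3 with $N=G$ gives (2) and the last assertion. Taking $K=T$ gives (3), since $h(T)=0$. Clearly (2) implies (1).

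Assume (3). The group $G/T$ is finitely generated and solvable, has finite Hirsch length, and has no nontrivial normal torsion subgroup. Such a group is virtually torsion-free of finite rank and is linear over $\mathbb Q$ (see [LR, §§5.1–5.2]). By Proposition 7.1 it has finite dimension. Since $T$ has dimension zero, Proposition 2.2 gives (1). ∎

Condition (3) can often be refuted by counting. In $\mathbb Z_2\wr\mathbb Z^2$, the group $\langle T\cap B(r)\rangle$ has at least $2^{cr^2}$ elements for some $c>0$, so it fits in no ball of linear radius. By the theorem, a failure of linear control in $T$ is the only way in which a finitely generated solvable group can have dimension different from its Hirsch length.

The next corollary extends the polycyclic case [HP, Corollary 5.6].

**Corollary 8.2.** *Let $G$ be finitely generated. Then $\operatorname{asdim}_{AN}G=h(G)$ in each of the following cases.*

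1. *$G$ is virtually torsion-free and elementary amenable.*
2. *$G$ is virtually solvable of finite Prüfer rank.*

*Proof.* (1) If $h(G)=\infty$, use Corollary 2.4. Otherwise $G$ is locally finite by virtually solvable [HL]. Its torsion subgroups are finite, so it is virtually solvable and satisfies Theorem 8.1(3).

(2) Such a group is minimax [LR]. By Kropholler and Lorensen [KL], it is a quotient of a finitely generated, virtually torsion-free, virtually solvable minimax group. Apply (1) to that group, and then the last assertion of Theorem 8.1. ∎

Higes and Peng used their theorem to show that certain wreath products admit no quasi-isometric embedding into a connected Lie group. For solvable groups we obtain a general structural restriction.

**Corollary 8.3.** *A finitely generated virtually solvable group that embeds quasi-isometrically into a connected Lie group satisfies condition (3) of Theorem 8.1, and so do all its quotients.*

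*Proof.* Connected Lie groups have finite asymptotic Assouad–Nagata dimension [HP, Theorem 7.9], and this dimension is monotone under quasi-isometric embeddings. Apply Theorem 8.1 to the group and then to its quotients. ∎

## References

[BGT] E. Breuillard, B. Green, T. Tao, *The structure of approximate groups*, Publ. Math. IHÉS 116 (2012).

[BDL] N. Brodskiy, J. Dydak, U. Lang, *Assouad–Nagata dimension of wreath products of groups*, Canad. Math. Bull. 57 (2014).

[BDLM] N. Brodskiy, J. Dydak, M. Levin, A. Mitra, *A Hurewicz theorem for the Assouad–Nagata dimension*, J. London Math. Soc. 77 (2008).

[CT] Y. Cornulier, R. Tessera, *On the vanishing of reduced 1-cohomology for Banach representations*, Ann. Inst. Fourier 70 (2020).

[DS] A. Dranishnikov, J. Smith, *Asymptotic dimension of discrete groups*, Fund. Math. 189 (2006).

[EM] A. Erschler, I. Mitrofanov, *Finite dimensional amenable groups*, arXiv:2508.20296.

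[Hi] J. Higes, *Assouad–Nagata dimension of locally finite groups and asymptotic cones*, arXiv:0711.1512.

[HP] J. Higes, I. Peng, *Assouad–Nagata dimension of connected Lie groups*, arXiv:0910.4569.

[HL] J. Hillman, P. Linnell, *Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable*, J. Austral. Math. Soc. 52 (1992).

[KL] P. Kropholler, K. Lorensen, *Virtually torsion-free covers of minimax groups*, arXiv:1510.07583.

[KM] P. Kropholler, C. Martínez-Pérez, *Homological dimension of elementary amenable groups*, arXiv:1805.10052.

[LR] J. Lennox, D. Robinson, *The Theory of Infinite Soluble Groups*, Oxford University Press, 2004.

[No] P. Nowak, *On exactness and isoperimetric profiles of discrete groups*, J. Funct. Anal. 243 (2007).

[Pe] G. Petridis, *New proofs of Plünnecke-type estimates for product sets in groups*, Combinatorica 32 (2012).

[Sa] R. Sauer, *Homological invariants and quasi-isometry*, Geom. Funct. Anal. 16 (2006).

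[Sh] Y. Shalom, *Harmonic analysis, cohomology, and the large-scale geometry of amenable groups*, Acta Math. 192 (2004).

[Sl] L. Sledd, *Asymptotic and Assouad–Nagata dimension of finitely generated groups and their subgroups*, arXiv:2010.03709.

[St] U. Stammbach, *On the weak homological dimension of the group algebra of solvable groups*, J. London Math. Soc. 2 (1970).

[SW] W. Stromquist, D. Woodall, *Sets on which several measures agree*, J. Math. Anal. Appl. 108 (1985).
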